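\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}[1]{\overline{M}_{0,#1}}
\newcommand{\MOn}{\overline{M}_{0,n}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{The F-conjecture for cross-ratio divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture for $\MOn$ is false for large $n$.  We prove that it
holds, for every $n$ and in every characteristic, for all linear
combinations of divisors pulled back from $\M{4}$ and $\M{5}$.  It
continues to hold after adding nonnegative combinations of pullbacks of
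$\psi$ and $\kappa$ classes, which gives a cone of full dimension.  We
deduce a description of the multidegrees of curves in the cross-ratio
embedding of $\MOn$, and construct nef divisors from simplicial
three-cycles.
\end{abstract}

\maketitle

\section{Introduction}

To list the projective embeddings of a variety one must know its nef
cone.  For the moduli space $\MOn$ of stable $n$-pointed curves of genus
zero, the F-conjecture proposed an answer~\cite{GKM,KM}.  The
one-dimensional boundary strata are called \emph{F-curves}, a divisor is
\emph{F-nef} if it has nonnegative degree on all of them, and the
conjecture asserts that F-nef divisors are nef.  This is true for
$n\leq 7$ by Keel and McKernan~\cite{KM}, and for $n=8$ by Fedorchuk and
Mellit~\cite{FM}.  Alexeev has recently shown that it fails for all large
$n$ in characteristic zero~\cite{Alexeev0}, and already for $n=17$ in
characteristic seven~\cite{Alexeevp}.  One is left to ask which divisors
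can still be tested on F-curves.

In this paper we consider the divisors attached to the most classical
coordinates on $\MOn$, the cross-ratios.  For
$T\subseteq[n]=\{1,\dots,n\}$ let $\pi_T\colon\MOn\to\M{T}$ be the
forgetful map.  When $|T|=4$ its target is $\mathbb P^1$, and we write
$h_T$ for the pullback of the class of a point.  Together these maps embed
$\MOn$ in $(\mathbb P^1)^{\binom n4}$~\cite{GHP}.  A \emph{cross-ratio
divisor} is an element of the real vector space $V$ spanned by the $h_T$.
No sign condition is imposed on the coefficients.  The space $V$ has
dimension $\binom n4$, and contains every divisor pulled back from
$\M{T}$ with $|T|=5$.

Let $\psi_x$ be the cotangent class at the marked point $x$, and let
$\kappa$ be the log canonical class.  Set
\[
\mathcal K=V+\pos\bigl(\pi_T^*\psi_x,\ \pi_T^*\kappa\ :\
x\in T\subseteq[n],\ |T|\geq4\bigr).
\]
This cone has full dimension in $\Pic(\MOn)\otimes\mathbb R$.  Given a
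coloring $\chi\colon[n]\to[4]$, call a four-element set $T$
\emph{rainbow} if $\chi(T)=[4]$, and let
$\mathbf r_\chi\in\{0,1\}^{\binom n4}$ be the indicator vector of the
rainbow sets.  Our main result, proved in Section~\ref{s:proof}, is as
follows.

\begin{theorem}\label{t:main}
Let $n\geq4$, and work over an algebraically closed field of any
characteristic.
\begin{enumerate}
\item \textbf{(Divisors)} A divisor $D\in\mathcal K$ is nef if and only
if it is F-nef.  It is ample if and only if it has positive degree on
every F-curve.

\item \textbf{(Curves)} The cone generated by the multidegrees
$(h_T\cdot C)_T$ of curves $C\subseteq\MOn$ is the polyhedral cone
generated by the vectors $\mathbf r_\chi$.  Its extremal rays are in
bijection with the partitions of $[n]$ into four nonempty parts.

\item \textbf{(Products)} If $D_1,\dots,D_k\in\mathcal K$ are F-nef and
$Z$ is an effective cycle, then $D_1\cdots D_k\cdot Z$ is the class of an
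effective real cycle.  If $Z$ is a boundary stratum, or all of $\MOn$,
this cycle can be taken to be a nonnegative combination of strata.
\end{enumerate}
\end{theorem}

Part (1) turns combinatorial inequalities about colorings into nef
divisors.  We give two instances of this.

\begin{theorem}\label{t:applications}
Let $\mathcal H$ be a collection of four-element subsets of $[n]$, let
$T_0\notin\mathcal H$ be another such subset, and set
$D=\sum_{T\in\mathcal H}h_T-h_{T_0}$.
\begin{enumerate}
\item \textbf{(Cycles)} Regard four-element sets as three-dimensional
simplices.  If the boundary of $T_0$ is also the boundary of a chain
supported on $\mathcal H$, with coefficients in any field, then $D$ is
nef.

\item \textbf{(Complexity)} Given $n$, $\mathcal H$ and $T_0$, it is
coNP-complete to decide whether $D$ is nef.
\end{enumerate}
\end{theorem}

Gibney and Maclagan~\cite{GM} realize $\MOn$ inside a toric variety
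$X_\Delta$ whose invariant divisors cut out the boundary, and
in~\cite{GMnef} they use this to bound the nef cone from both sides.  The
upper bound is the F-nef cone.  Their lower bound $\mathcal L$ consists of
the classes that are effective on every torus orbit closure in $X_\Delta$.
Our proof shows that these two bounds agree on $\mathcal K$.  They do not
agree in general, by an example of Pixton~\cite{Pixton}.

The strategy of proving nefness through effective boundary expressions on
all strata is due to Gibney, Keel and Morrison~\cite{GKM}, and was
developed by Fedorchuk~\cite{Fedorchuk}.  For $n=5$ the expression we use
was found by Farkas and Gibney~\cite{FG}.  We take the language of
colorings from~\cite{Alexeev0}.  Intersection numbers of the classes
$\pi_T^*\psi_x$ are studied in~\cite{BELL}.

The new ingredient is a linear operator $R$ on divisors.  The coefficient
of a boundary divisor in $RD$ is $4/3$ times the average degree of $D$ on
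the F-curves obtained by cutting each of its two sets of labels at random
into two parts.  This operator commutes with forgetful maps, and so fixes
every cross-ratio divisor.  The resulting argument is short and
elementary.  Theorem~\ref{t:main} is a partial result: it does not
determine the whole nef cone, nor the least $n$ for which the F-conjecture
fails.

Section~\ref{s:tools} recalls the intersection theory we need, and shows
that $\mathcal K$ is preserved by restriction to strata.  The operator $R$
is studied in Section~\ref{s:R}.  Theorem~\ref{t:main} is proved in
Section~\ref{s:proof} and Theorem~\ref{t:applications} in
Section~\ref{s:applications}, which closes with some questions.

\section{Tools from intersection theory}\label{s:tools}

We allow the labels to form any finite set $S$, with $n=|S|$, and write
$V_S$ and $\mathcal K_S$ when $S$ needs to be specified.  Divisor classes
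and cycle classes have real coefficients.

\subsection{F-curves and colorings}

A \emph{split} of $S$ is an unordered pair $\{I,I^c\}$ of complementary
subsets, each with at least two elements.  It determines a boundary
divisor $\delta_I=\delta_{I^c}$, and sums over splits count each such
divisor once.  A class is an \emph{effective boundary} if it is a
nonnegative combination of the $\delta_I$.

The general curve parametrized by an F-curve has one component with four
special points.  These partition $S$ into four nonempty parts, and the
class of the F-curve depends only on the partition.  For a surjective
coloring $\chi\colon S\to[4]$ we write $F_\chi$ for the class given by the
fibers of $\chi$.  If $\chi$ is not surjective we set $F_\chi=0$.

We use the following standard facts; see~\cite{Keel,KM,AC}.

\begin{proposition}\label{p:standard}
Let $n\geq4$, and let $T\subseteq S$ with $|T|\geq4$.
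\begin{enumerate}
\item The group $\Pic(\M{S})$ has rank $2^{n-1}-\binom n2-1$, and a
divisor class is determined by its degrees on F-curves.

\item We have $(\pi_T)_*F_\chi=F_{\chi|_T}$.  For a split $J$ of $T$, the
divisor $\pi_T^*\delta_J$ is the sum of the $\delta_I$ over the splits of
$S$ that restrict to it.

\item If $\chi$ is surjective then $\kappa\cdot F_\chi=1$.  Moreover
$\psi_x\cdot F_\chi=1$ if $x$ is the only label of its color, and
$\psi_x\cdot F_\chi=0$ otherwise.

\item Writing $i=|I|$ and $j=|I^c|$, we have
\[
\psi_x=\sum_{I\ni x}\frac{j(j-1)}{(n-1)(n-2)}\,\delta_I,
\qquad
\kappa=\sum_{I}\frac{(i-1)(j-1)}{n-1}\,\delta_I .
\]
\end{enumerate}
\end{proposition}

The first formula in (4) is the average over $y,z$ of the relations
$\psi_x=\sum_{x\in I,\ y,z\notin I}\delta_I$.  The second follows from it,
since $\kappa=\sum_x\psi_x-\sum_I\delta_I$.

\subsection{The cone $\mathcal K$}

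Write $\psi_{T,x}=\pi_T^*\psi_x$ and $\kappa_T=\pi_T^*\kappa$, and set
both equal to zero if $|T|\leq3$.  When $|T|=4$ both equal $h_T$.  By
Proposition~\ref{p:standard} these classes have degree zero or one on
$F_\chi$, with
\begin{equation}\label{e:degrees}
\begin{aligned}
\kappa_T\cdot F_\chi=1&\iff\chi(T)=[4],\\
\psi_{T,x}\cdot F_\chi=1&\iff\chi(T)=[4]\text{ and }
\chi(x)\notin\chi(T\setminus\{x\}).
\end{aligned}
\end{equation}
In particular $(h_T\cdot F_\chi)_T=\mathbf r_\chi$.

\begin{example}\label{e:five}
Let $S=[5]$.  Write $F_{ab}$ for the F-curve whose only part of size two
is $\{a,b\}$, and $h_{\hat a}$ for $h_{S\setminus\{a\}}$.  Then
$h_{\hat c}\cdot F_{ab}$ is one if $c\in\{a,b\}$ and zero otherwise.
Comparing degrees gives
\[
2\psi_5=h_{\hat1}+h_{\hat2}+h_{\hat3}+h_{\hat4}-h_{\hat5}.
\]
Thus $\psi_{T,x}\in V_S$ whenever $|T|=5$, for any $S$.
\end{example}

The basis in the next lemma is known, and is a case of the simplicial
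generators of~\cite{BES}.  We include the short proof.

\begin{lemma}\label{l:basis}
Fix $x\in S$.  The classes $\psi_{T,x}$ with $x\in T$ and $|T|\geq4$ form
a basis of $\Pic(\M{S})\otimes\mathbb R$, and those with $|T|\leq5$ form a
basis of $V_S$.  Consequently $\mathcal K_S$ has full dimension, the $h_T$
are linearly independent, and $V_S$ contains all pullbacks from $\M{T}$
with $|T|=5$.
\end{lemma}

\begin{proof}
For each $U\ni x$ with $|U|\geq4$ choose a surjective coloring $\chi_U$
for which the labels with the same color as $x$ are those of
$\{x\}\cup(S\setminus U)$.  By~\eqref{e:degrees}, the number
$\psi_{T,x}\cdot F_{\chi_U}$ is zero unless $T\subseteq U$, and is one if
$T=U$.  The $\psi_{T,x}$ are therefore independent, and their number is
the rank of the Picard group.  Those with $|T|\leq5$ lie in $V_S$ by
Example~\ref{e:five}.  There are
$\binom{n-1}3+\binom{n-1}4=\binom n4$ of them, which is also the number of
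classes $h_T$, so both collections are bases of $V_S$.  Finally, when
$n=5$ this shows that $V_S$ is the whole space, and forgetful pullbacks of
cross-ratio divisors are cross-ratio divisors.
\end{proof}

\subsection{Restriction to strata}

Let $\Gamma$ be a stable tree with leaves labeled by $S$.  For an internal
vertex $v$ let $S_v$ be the set of edges at $v$, and let
$q_v\colon S\to S_v$ send a label to the first edge on the path from $v$
to its leaf.  The closed stratum indexed by $\Gamma$ is
\[
\overline M_\Gamma\cong\prod_v\M{S_v}.
\]
Let $p_v$ denote the projections.  The complement of the open stratum is
the union of the divisors $p_v^*\delta_J$, where $J$ is a split of $S_v$.

The factors are smooth, projective and rational.  The restriction of a
divisor class $D$ on $\M{S}$ can therefore be written uniquely as
$\sum_vp_v^*D_v$.  An F-curve in one factor times a point in the other
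factors has the class of an F-curve of $\M{S}$, and this gives
\begin{equation}\label{e:restrict}
D_v\cdot F_\chi=D\cdot F_{\chi\circ q_v}
\qquad\text{for all }\chi\colon S_v\to[4].
\end{equation}
In particular $D_v$ is F-nef if $D$ is.

\begin{lemma}\label{l:restrict}
If $D\in V_S$ then $D_v\in V_{S_v}$, and if $D\in\mathcal K_S$ then
$D_v\in\mathcal K_{S_v}$.
\end{lemma}

\begin{proof}
Write $q=q_v$.  We compare degrees on F-curves, using~\eqref{e:degrees}
and~\eqref{e:restrict}.  This gives $(\kappa_T)_v=\kappa_{q(T)}$ and
\[
(\psi_{T,x})_v=
\begin{cases}
\psi_{q(T),q(x)}&\text{if }q(x)\notin q(T\setminus\{x\}),\\
0&\text{otherwise.}
\end{cases}
\]
When $|T|=4$ the first formula says that $(h_T)_v$ is $h_{q(T)}$ or zero.
Both claims follow by linearity.
\end{proof}

\section{Boundary expressions from F-curves}\label{s:R}

In this section we associate to each divisor class a combination of
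boundary divisors, with coefficients built from its degrees on F-curves.
We then compare the two classes.

\begin{definition}\label{d:R}
For a split $\{I,I^c\}$ of $S$ set
\[
\gamma_I=\frac43\cdot\frac1{2^{n}}
\sum_{\substack{\chi(I)\subseteq\{1,2\}\\ \chi(I^c)\subseteq\{3,4\}}}
F_\chi .
\]
Exchanging $I$ and $I^c$ only renames the colors, so $\gamma_I$ depends
only on the split.  For a divisor class $D$ on $\M{S}$ set
\[
RD=\sum_I(D\cdot\gamma_I)\,\delta_I .
\]
\end{definition}

Each $\gamma_I$ is a nonnegative combination of F-curves.  Hence $RD$ is
an effective boundary whenever $D$ is F-nef.

\begin{lemma}\label{l:commute}
For $T\subseteq S$ with $|T|\geq4$ we have $R\pi_T^*=\pi_T^*R$.
\end{lemma}

\begin{proof}
Suppose that the split $I$ restricts to a split $J$ of $T$.  Each coloring
in the sum defining $\gamma_J$ is the restriction of exactly $2^{n-|T|}$
colorings in the sum defining $\gamma_I$, so
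$(\pi_T)_*\gamma_I=\gamma_J$.  If $I$ does not restrict to a split, then
one of $T\cap I$ and $T\cap I^c$ has at most one element.  No coloring in
the sum is then surjective on $T$, so $(\pi_T)_*\gamma_I=0$.  The
projection formula and Proposition~\ref{p:standard}(2) now give
\[
R\pi_T^*D=\sum_I\bigl(D\cdot(\pi_T)_*\gamma_I\bigr)\delta_I
=\sum_J(D\cdot\gamma_J)\,\pi_T^*\delta_J=\pi_T^*RD. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:inequalities}
For $n\geq4$ the classes $\psi_x-R\psi_x$ and $\kappa-R\kappa$ are
effective boundaries.
\end{lemma}

\begin{proof}
Let $i=|I|$ and $j=|I^c|$, so $i,j\geq2$ and $i+j=n$.  We compare the
coefficient of $\delta_I$ in Definition~\ref{d:R} with the one in
Proposition~\ref{p:standard}(4).

Suppose that $x\in I$.  There are $2(2^j-2)$ surjective colorings in the
sum for $\gamma_I$ in which $x$ is alone in its color.  The claim for
$\psi_x$ thus follows from
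\begin{equation}\label{e:psi}
\frac{j(j-1)}{(i+j-1)(i+j-2)}\ \geq\ \frac43\,2^{1-i}\,(1-2^{1-j}).
\end{equation}
For $i=2$ this reads $\frac{j-1}{j+1}\geq\frac23(1-2^{1-j})$.  It is an
equality for $j=2,3$.  For $j=4$ it says $3/5\geq7/12$, and for $j\geq5$
the left side is at least $2/3$.  Increasing $i$ by one halves the right
side of~\eqref{e:psi}, and multiplies the left side by
$(i+j-2)/(i+j)\geq1/2$.  This proves~\eqref{e:psi}.

The total number of surjective colorings in the sum is $(2^i-2)(2^j-2)$.
The claim for $\kappa$ thus follows from
\begin{equation}\label{e:kappa}
\frac{(i-1)(j-1)}{i+j-1}\ \geq\ \frac43\,(1-2^{1-i})(1-2^{1-j}).
\end{equation}
We may assume $i\leq j$.  Note that the left side increases with each of
$i$ and $j$.  For $i=2$ the inequality is the case $i=2$
of~\eqref{e:psi}.  For $i=j=3$ it says $4/5\geq3/4$.  For $i=3$ and
$j\geq4$ the left side is at least one and the right side is less than
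one.  For $i=j=4$ it says $9/7\geq49/48$.  In the remaining cases the left
side is at least $3/2$ and the right side is less than $4/3$.
\end{proof}

\begin{proposition}\label{p:R}
If $D\in V_S$ then $D=RD$.  If $D\in\mathcal K_S$ then $D-RD$ is an
effective boundary.
\end{proposition}

\begin{proof}
Let $|T|=4$.  The curve $\M{T}$ has three boundary points.  For each of
them four of the sixteen colorings in Definition~\ref{d:R} are surjective,
so $\gamma_J=\frac13[\M{T}]$.  Thus $R$ fixes the class of a point, and
Lemma~\ref{l:commute} gives $Rh_T=h_T$.  The first claim follows by
linearity.

Forgetful pullbacks of effective boundaries are effective boundaries.  By
Lemmas~\ref{l:commute} and~\ref{l:inequalities}, the classes
$\psi_{T,x}-R\psi_{T,x}$ and $\kappa_T-R\kappa_T$ are therefore effective
boundaries for all $T$.  This proves the second claim.
\end{proof}

\begin{example}\label{e:small}
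\begin{enumerate}
\item We continue Example~\ref{e:five}.  Here
$\gamma_{\{1,2\}}=\frac16(F_{34}+F_{35}+F_{45})$, and every divisor is a
cross-ratio divisor.  The identity $D=RD$ recovers the canonical boundary
expression of~\cite{FG}.

\item For $n=6$ the space $V$ has dimension $15$ and the Picard group has
rank $16$.  Let $B_i$ be the sum of the $\delta_I$ whose smaller side has
size $i$.  The class $D=\frac15B_2+\frac35B_3$ has degree one on the
F-curves with parts of sizes $2,2,1,1$, and degree zero on the others.  We
find $RD=\frac14B_2+\frac34B_3=\frac54D$.  So
Proposition~\ref{p:R} does not extend to all pullbacks from $\M{6}$.
\end{enumerate}
\end{example}

\section{The F-conjecture on $\mathcal K$}\label{s:proof}

We now apply Proposition~\ref{p:R} on each stratum.  This gives a single
statement that implies all three parts of Theorem~\ref{t:main}.  Note that
the cycles $Z_\chi$ in it do not depend on $D$.

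\begin{theorem}\label{t:cycles}
Let $Z\subseteq\M{S}$ be an irreducible subvariety of dimension $k\geq1$.
There are effective rational $(k-1)$-cycles $Z_\chi$, indexed by the
colorings of $S$, such that for every $D\in\mathcal K_S$ we have
\begin{equation}\label{e:cycles}
D\cdot Z=\sum_\chi(D\cdot F_\chi)\,Z_\chi+Z_D
\end{equation}
in the real Chow group, where $Z_D$ is an effective real cycle that is
zero for $D\in V_S$.  If $Z$ is a stratum, then $Z_\chi$ and $Z_D$ are
nonnegative combinations of strata.
\end{theorem}

\begin{proof}
Let $\Gamma$ index the open stratum containing the generic point of $Z$.
Then $Z\subseteq\overline M_\Gamma$, and $Z$ lies in none of the effective
Cartier divisors $p_v^*\delta_J$ of $\overline M_\Gamma$.  Thus
$Z_{v,J}=p_v^*\delta_J\cdot Z$ is an effective cycle.  It is a stratum if
$Z=\overline M_\Gamma$.

Vertices with $|S_v|=3$ have $D_v=0$, and we omit them.  For the others,
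Lemma~\ref{l:restrict} and Proposition~\ref{p:R} give
\[
D_v=\sum_J\bigl(D_v\cdot\gamma_J+e_{v,J}\bigr)\,\delta_J
\]
with all $e_{v,J}\geq0$, where we take $e_{v,J}=0$ if $D\in V_S$.  Pulling
back to $\overline M_\Gamma$, summing over $v$ and intersecting with $Z$,
we obtain
\[
D\cdot Z=\sum_{v,J}(D_v\cdot\gamma_J)\,Z_{v,J}+\sum_{v,J}e_{v,J}\,Z_{v,J}.
\]
Let $Z_D$ be the second sum.  By Definition~\ref{d:R}
and~\eqref{e:restrict}, the number $D_v\cdot\gamma_J$ is a combination of
the numbers $D\cdot F_\chi$ with nonnegative rational coefficients that do
not depend on $D$.  Collecting terms in the first sum defines the cycles
$Z_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $D\in\mathcal K$ is F-nef, then the right side of~\eqref{e:cycles} is
effective.  Applying this repeatedly to the components of a cycle proves
(3).  Applying it to a curve shows that $D$ is nef, and the converse is
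immediate.

Suppose next that $D\in\mathcal K$ is positive on all F-curves.  The class
$h=\sum_Th_T$ is ample, since the cross-ratios give a closed
embedding~\cite{GHP}.  As $h\in V$, the class $D-\epsilon h$ lies in
$\mathcal K$ for every $\epsilon$.  It is F-nef for small $\epsilon>0$,
and hence nef.  Thus $D$ is ample.  This completes the proof of (1).

For a curve $C$, Equation~\eqref{e:cycles} applied to each $h_T$ gives
\[
(h_T\cdot C)_T=\sum_\chi\deg(C_\chi)\,\mathbf r_\chi .
\]
Conversely, each nonzero $\mathbf r_\chi$ is the multidegree of an
F-curve.  It remains to see that different partitions give different
extremal rays.  Fix a surjective $\chi$, and let $\ell$ be the sum of the
coordinates indexed by the sets that are not rainbow for $\chi$.  Then
$\ell$ is nonnegative on the cone and vanishes on $\mathbf r_\chi$.
Suppose that $\ell(\mathbf r_{\chi'})=0$ with $\chi'$ surjective.  Any two
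labels with different colors under $\chi'$ lie in a set that is rainbow
for $\chi'$, and thus for $\chi$.  So the partition given by $\chi$
refines the one given by $\chi'$.  Both have four parts, so they are
equal.  This proves (2).
\end{proof}

Combining the theorem with Lemma~\ref{l:basis} gives a constraint on every
counterexample to the F-conjecture, including those
of~\cite{Alexeev0,Alexeevp}.

\begin{corollary}\label{c:counterexample}
Let $D$ be F-nef but not nef.  Then for every label $x$, the expansion
$D=\sum_{T\ni x}c_T\,\psi_{T,x}$ has $c_T<0$ for some $T$ with
$|T|\geq6$.
\end{corollary}

\begin{proof}
The terms with $|T|\leq5$ lie in $V$.  If all other coefficients were
nonnegative, then $D$ would lie in $\mathcal K$, and so would be nef.
\end{proof}

\begin{remark}
For a curve $C$ meeting $M_{0,n}$ the proof is explicit.  The combination
of F-curves $\sum_I(\delta_I\cdot C)\gamma_I$ has the same cross-ratio
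degrees as $C$.  Its degree against each $\psi_{T,x}$ and each $\kappa_T$
is at most that of $C$.
\end{remark}

\section{Nef divisors from hypergraphs}\label{s:applications}

Let $\mathcal H$, $T_0$ and $D$ be as in Theorem~\ref{t:applications}.
The degree $D\cdot F_\chi$ is the number of rainbow sets in $\mathcal H$,
less one if $T_0$ is rainbow.  Theorem~\ref{t:main} therefore gives the
following criterion.

\begin{corollary}\label{c:rainbow}
The divisor $D=\sum_{T\in\mathcal H}h_T-h_{T_0}$ is nef if and only if
every coloring for which $T_0$ is rainbow has a rainbow set in
$\mathcal H$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:applications}]
Part (1) follows from the homological proof of Sperner's lemma.  Let $c$
be a chain supported on $\mathcal H$ with $\partial c=\partial T_0$.  A
coloring $\chi$ defines a simplicial map from the simplex on $[n]$ to the
tetrahedron on $[4]$.  The tetrahedron has no nonzero three-cycles, so
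$\chi_*(T_0-c)=0$.  A three-simplex has nonzero image exactly when it is
rainbow.  So if $T_0$ is rainbow, then so is some simplex in the support
of $c$, and Corollary~\ref{c:rainbow} applies.

We turn to (2).  By Corollary~\ref{c:rainbow} the failure of nefness is
certified by a coloring, so the problem is in coNP.  For hardness we
reduce from 3-SAT, which is NP-complete~\cite{Karp}.

Given a formula, take four labels $o_1,\dots,o_4$, one label $v$ for each
variable, and three labels $u_{c,1},u_{c,2},u_{c,3}$ for each clause $c$,
one for each of its literals.  Let $T_0=\{o_1,\dots,o_4\}$.  If $T_0$ is
rainbow we may rename the colors so that $\chi(o_a)=a$.  For labels
$y\neq z$ outside $T_0$ and colors $a\neq b$ we then have:
\begin{itemize}
\item the set $\{y\}\cup(T_0\setminus\{o_a\})$ is rainbow exactly when
$\chi(y)=a$;
\item the set $\{y,z\}\cup(T_0\setminus\{o_a,o_b\})$ is rainbow exactly
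when $\{\chi(y),\chi(z)\}=\{a,b\}$.
\end{itemize}
Include in $\mathcal H$ the sets of the first kind that force
$\chi(v)\in\{1,2\}$ and $\chi(u_{c,a})\in\{a,4\}$ in any coloring with no
rainbow set in $\mathcal H$.  We read the colors $1$ and $2$ of $v$ as
true and false.  If the $a$th literal of $c$ involves $v$, and is false
when $\chi(v)=b$, include the set of the second kind that excludes
$\{\chi(u_{c,a}),\chi(v)\}=\{4,b\}$.  Since $\chi(v)\neq4$, this says
exactly that $u_{c,a}$ can have color $4$ only if its literal is true.
Finally, include the set $\{u_{c,1},u_{c,2},u_{c,3},o_4\}$ for each
clause.  It fails to be rainbow exactly when some $u_{c,a}$ has color $4$.

Thus there is a coloring with $T_0$ rainbow and no rainbow set in
$\mathcal H$ if and only if the formula is satisfiable.  So $D$ is nef if
and only if the formula is unsatisfiable.  The construction takes
polynomial time, which completes the proof.
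\end{proof}

\begin{example}
Take a triangulation of a closed three-manifold with vertex set $[n]$, and
choose one of its tetrahedra $T_0$.  The sum of all the tetrahedra is a
cycle modulo two, so $\sum_{T\neq T_0}h_T-h_{T_0}$ is nef on $\MOn$.  For
the boundary of the four-simplex this is twice a $\psi$ class, by
Example~\ref{e:five}.  Since the $h_T$ are linearly independent, none of
these divisors is the restriction of a nef divisor on
$(\mathbb P^1)^{\binom n4}$.
\end{example}

Let $V_k$ be the span of all divisors pulled back from the spaces $\M{T}$
with $|T|\leq k$, so that $V_4=V_5=V$.  Theorem~\ref{t:main} proves the
F-conjecture on $V_5$ for every $n$.  By~\cite{Alexeev0,Alexeevp} the same
statement for $V_k$ is false when $k$ is large, and for $k=17$ in
characteristic seven.

\begin{question}
\begin{enumerate}
\item What is the largest $k$ for which the F-conjecture holds on $V_k$
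for every $n$?  Example~\ref{e:small} shows that our argument does not
settle $k=6$.

\item Is every rational nef divisor in $\mathcal K$ semiample in
characteristic zero?

\item Which ample cross-ratio divisors lie in the cone $\mathcal G$
of~\cite{GM}?  For those in its interior, the construction given there
provides equations for the corresponding embeddings of $\MOn$.
\end{enumerate}
\end{question}

\end{document}
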